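\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\MM{\overline{M}}
\def\cC{\mathcal{C}}
\def\de{\delta}
\def\la{\lambda}
\def\Mov{\overline{\operatorname{Mov}}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Hilbert's 14-th Problem and Iterated Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

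\begin{abstract}
We prove that the blow-up of $\PP^4$ in six general points and the fifteen
lines joining them has a finitely generated Cox ring, although it is not of
Fano type. In Kapranov's construction this variety comes just before
$\MM_{0,7}$, whose Cox ring is not finitely generated.
It follows that a certain monomial action of the additive group has a finitely
generated algebra of invariants with non-rational singularities.
The proof rests on a finite generation criterion for Calabi--Yau pairs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Hilbert's 14-th Problem, in its usual form, asks whether the invariants of an
algebraic group acting on a polynomial algebra are finitely generated.
The counterexamples of Nagata \cite{Nag} and Mukai \cite{Mu1} are Cox rings of
blow-ups of projective spaces in general points.
Mukai \cite{Mu1,Mu2} and Castravet--Tevelev \cite{CT} determined exactly which of these
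rings are finitely generated. Their question about arbitrary linear actions of
$\GG_a^2$ was recently answered in the negative by Tevelev \cite{Te}.
We take up another question raised in \cite{CT}: what happens if one goes on to
blow up the lines, planes, etc., spanned by the points?

In terms of invariants the question is as follows. Let $0\le k\le n-2$. Let $S_{n,k}$ be
the polynomial algebra over $\CC$ in variables $y_1,\ldots,y_{n+2}$ and $x_I$, where
$I\subset\{1,\ldots,n+2\}$ and $1\le|I|\le k+1$. An element $t$ of $G=\GG_a$ acts by
\begin{equation}\label{action}
x_I\mapsto x_I,\qquad y_i\mapsto y_i+t\prod_{I\ni i}x_I .
\end{equation}
For $k=0$ this is a linear action of Nagata's type. For $k\ge1$ it is not linear.

\begin{thm}\label{ThmInv}
The algebra of invariants $S_{4,1}^G$ of the action
$$y_i\mapsto y_i+t\,x_i\prod_{j\ne i}x_{ij},\qquad 1\le i\le 6,$$
is finitely generated. Its spectrum does not have rational singularities.
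\end{thm}

By Boutot's theorem \cite{Bo}, the second assertion implies that $S_{4,1}^G$ is not
the algebra of invariants of a reductive group acting on a smooth affine variety.

\

For a smooth projective variety $X$ whose Picard group is free of finite rank, let
$$\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D),$$
with multiplication defined by a choice of divisors forming a basis of $\Pic(X)$.
By Hu and Keel \cite{HK}, this ring is finitely generated exactly when $X$ is a
\emph{Mori Dream Space}. Let $X_{n,k}$ be obtained from $\PP^n$ by blowing up $n+2$ points in
linearly general position, then the proper transforms of the lines that they span, and so on, up to
the $k$-planes. Then $S_{n,k}^G\cong\Cox(X_{n,k})$. This is an instance of a construction of
Doran and Giansiracusa \cite{DG}, and we verify it in Section~\ref{invariants}.
By Kapranov \cite{Ka}, the last variety $X_{n,n-2}$ is the moduli space $\MM_{0,n+3}$.

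Recall that $X$ is \emph{of Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that
$(X,\Delta)$ is Kawamata log terminal (klt) and $-(K_X+\Delta)$ is ample.
Such varieties are Mori Dream Spaces \cite[Cor.~1.3.2]{BCHM}. For blow-ups of $\PP^n$ in
very general points the converse also holds (Araujo--Massarenti \cite{AM}).
Once lines are blown up, it fails.

\begin{thm}\label{ThmLines}
Let $X=X_{4,1}$ be the blow-up of $\PP^4$ in six points in linearly general position and in
the proper transforms of the fifteen lines joining them. Then $\Cox(X)$ is finitely generated.
Moreover, $h^0(X,-3mK_X)=1$ for all $m\ge0$, so $X$ is not of Fano type.
\end{thm}

To our knowledge, this was the only undecided $X_{n,k}$ of dimension at most four.
The state of the question is now as follows.

\begin{itemize}
\item $\Cox(X_{n,0})$ is the Pl\"ucker algebra of the Grassmannian $G(2,n+3)$, see \cite{CT}.

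\item $X_{3,1}=\MM_{0,6}$ is of Fano type. Generators of its Cox ring were found by
Castravet \cite{Ca}.

\item $X_{4,1}$ is a Mori Dream Space, by Theorem~\ref{ThmLines}.

\item $X_{4,2}=\MM_{0,7}$ is not a Mori Dream Space. This is a recent theorem of Braun \cite{Br},
preceded by results for more marked points in \cite{CT2,GK,HKL}.
It implies the same for all $X_{n,k}$ with $k\ge2$ (Corollary~\ref{negative}).

\item If one starts with $n+3$ very general points, $n\ge 3$, then blowing up the lines already
destroys finite generation (He--Yang \cite{HY}).
\end{itemize}

We fall short of a complete answer in two respects. The varieties $X_{n,1}$ with $n\ge5$
remain undecided, and our proof, unlike those in \cite{CT} and \cite{Ca}, gives no
explicit generators.

\

Theorem~\ref{ThmLines} follows from a criterion valid in every dimension.
Let $\Mov(X)\subset\Pic(X)\otimes\RR$ be the closure of the cone generated by the classes of
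non-empty linear systems without fixed components.

\begin{thm}\label{ThmCrit}
Let $X$ be a smooth complex projective variety whose Picard group is free of finite rank.
Assume that
\begin{itemize}
\item there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and
$K_X+\Delta\sim_\QQ0$;
\item for every non-zero $D\in\Mov(X)$, the class $D-tK_X$ is big for some $t\in\RR$.
\end{itemize}
Then $\Cox(X)$ is finitely generated.
\end{thm}

If $-K_X$ is big, then the second condition is automatic and we recover
\cite[Cor.~1.3.2]{BCHM}. As in that case, the deep input is the finite generation of adjoint
rings. The additional observation is that adjoint rings are needed only near the movable cone.
For $X=X_{4,1}$ the $21$ components of $\Delta$ span a hyperplane in the $22$-dimensional
space $\Pic(X)\otimes\RR$, and we show that this hyperplane meets $\Mov(X)$ only at the origin.

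The three theorems are proved starting from the last.
Section~\ref{roots} contains the required calculation on $\MM_{0,7}$. The formula for the
canonical class and the test curves used there are standard, see Keel--McKernan \cite{KM}.
Moon \cite{Mo} used such curves to study symmetric divisors on $\MM_{0,7}$.
Section~\ref{criterion}, which does not depend on Section~\ref{roots}, proves
Theorem~\ref{ThmCrit}. The two are combined in Section~\ref{lines}.
In Section~\ref{invariants} we return to the action \eqref{action}.

\section{Root Systems and Movable Cones}\label{roots}

Let
$$Y=\MM_{0,7},$$
with marked points labelled $0,1,\ldots,6$. For a set $I$ of labels with $2\le|I|\le5$, let
$\de_I=\de_{I^c}$ be the boundary divisor of curves with a node separating $I$ from its complement.
There are $21$ divisors $\de_{ij}$ indexed by pairs and $35$ divisors indexed by triples.
Their union has simple normal crossings.

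In Kapranov's model $Y=X_{4,2}$ we blow up six points $p_1,\ldots,p_6\in\PP^4$, fifteen lines
and twenty planes. The exceptional divisor over the span of the points $p_i$, $i\in I$, is
$E_I=\de_{I\cup\{0\}}$. These divisors and the hyperplane class $H$ form a basis of $\Pic(Y)$,
which has rank $42$. For $k,l\ge1$, the divisor $\de_{kl}$ is the proper transform of the
hyperplane through the four points other than $p_k$ and $p_l$. Thus
\begin{equation}\label{hyperplane}
\de_{kl}\sim H-\sum_{I\cap\{k,l\}=\emptyset}E_I.
\end{equation}

\begin{notn}
Let $B=\sum_{0\le i<j\le6}\de_{ij}$.
Let $\mathcal T$ be the set of the $20$ triples contained in $\{1,\ldots,6\}$.
For $I\in\mathcal T$ let $I'=\{1,\ldots,6\}\setminus I$. Then $\de_I=E_{I'}$, so the divisors
$\de_I$, $I\in\mathcal T$, are the exceptional divisors over the planes.
\end{notn}

\begin{lemma}\cite{KM}\label{canonical}
$B\sim-3K_Y$.
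\end{lemma}

\begin{proof}
Each point lies on $10$ of the hyperplanes \eqref{hyperplane}, each line on $6$ and each plane on $3$.
Adding the fifteen classes \eqref{hyperplane} and the six classes $\de_{0i}=E_i$ gives
$$B\sim15H-9\sum E_i-6\sum E_{ij}-3\sum E_{ijk}.$$
On the other hand, $K_Y\sim-5H+3\sum E_i+2\sum E_{ij}+\sum E_{ijk}$.
\end{proof}

\begin{defn}
Let $I$ be a pair or a triple of labels. Take two copies of $\PP^1$. Fix on the first one distinct
points labelled by $I$ and one more point $q$. Fix on the second one distinct points labelled by $I^c$.
Gluing $q$ to a variable point of the second copy, and stabilizing, gives a complete
curve $\ell_I\subset\de_I$.
\end{defn}

As the fixed points vary, the curves $\ell_I$ sweep out a dense subset of $\de_I$.
The moving part of the family over $\ell_I$ is $\PP^1\times\PP^1$, blown up at the $7-|I|$ points where
the constant sections meet the diagonal. The proper transform of the diagonal has self-intersection
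$2-(7-|I|)$. Hence
\begin{equation}\label{intersections}
\de_I\cdot\ell_I=|I|-5,\qquad \de_{I\cup\{k\}}\cdot\ell_I=1\quad(k\notin I),
\end{equation}
and all other boundary divisors are disjoint from $\ell_I$.

If $I$ is a triple, then the divisors $\de_{I\cup\{k\}}$ are the divisors $\de_J$ for the four triples $J$
disjoint from $I$. If $I\in\mathcal T$, then the only one of these triples in $\mathcal T$ is $I'$.
So the matrix $(-\de_J\cdot\ell_I)_{I,J\in\mathcal T}$ is the Cartan matrix of ten copies of
the root system $A_2$. This is the reason for the next lemma.

\begin{lemma}\label{negativity}
Let
\begin{equation}\label{combination}
D=\sum_{0\le i<j\le 6}b_{ij}\de_{ij}+\sum_{I\in\mathcal T}c_I\de_I,\qquad b_{ij},c_I\in\RR.
\end{equation}
Assume that $D\cdot\ell_I\ge0$ for all pairs $I$ and for all $I\in\mathcal T$.
Then $b_{ij}\le0$ and $c_I\le0$ for all $i,j$ and $I$.
\end{lemma}

\begin{proof}
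For $I\in\mathcal T$ we have $D\cdot\ell_I=-2c_I+c_{I'}$ by \eqref{intersections}. Therefore
$$-3c_I=2D\cdot\ell_I+D\cdot\ell_{I'}\ge0.$$
For a pair $\{i,j\}$, formula \eqref{intersections} now gives
$$-3b_{ij}=D\cdot\ell_{ij}-\sum_{I\in\mathcal T,\ I\supset\{i,j\}}c_I\ge0.\qedhere$$
\end{proof}

\begin{prop}\label{functional}
The classes \eqref{combination} form a hyperplane $W\subset\Pic(Y)\otimes\RR$. It is the kernel of a
linear function $\la$ that is strictly positive on $\Mov(Y)\setminus\{0\}$.
\end{prop}

\begin{proof}
If a divisor $D$ of the form \eqref{combination} is numerically trivial, then Lemma~\ref{negativity}
applies to $D$ and to $-D$, so all its coefficients vanish. Hence $\dim W=21+20=41$.

A linear system without fixed components has a member that does not contain $\de_I$. This member
does not contain a general curve $\ell_I$. It follows that $D\cdot\ell_I\ge0$ for every
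$D\in\Mov(Y)$. If in addition $D\in W$, then $-D$ is effective by Lemma~\ref{negativity}.
Since $D$ is pseudo-effective, $D=0$. Thus
$$\Mov(Y)\cap W=\{0\}.$$

In particular, an ample class $A$ does not lie in $W$. Let $\la$ be the linear function with
kernel $W$ and $\la(A)=1$. Suppose that $D\in\Mov(Y)$ and $\la(D)\le0$.
Then $D-\la(D)A$ lies in $\Mov(Y)\cap W$, so $D=\la(D)A$. As $D$ is pseudo-effective,
this forces $\la(D)=0$ and $D=0$.
\end{proof}

\begin{remark}
By \eqref{hyperplane}, the value of $\la$ on $dH-\sum m_IE_I$ is, up to a positive factor,
$6d-\sum_{i<j}m_{ij}$.
\end{remark}

\section{Proof of Theorem \ref{ThmCrit}}\label{criterion}

In this section $(X,\Delta)$ is as in Theorem~\ref{ThmCrit}. We use the following special case
of a result of Birkar, Cascini, Hacon and McKernan.

\begin{thm}\cite[Cor.~1.1.9]{BCHM}\label{adjoint}
Let $X$ be a smooth complex projective variety and let $A,B_1,\ldots,B_s$ be effective
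$\QQ$-divisors. Assume that $A$ is ample and that each pair $(X,A+B_i)$ is klt. Then the algebra
$$\bigoplus_{m\in\ZZ_{\ge0}^s}H^0\Bigl(X,\Bigl\lfloor\sum_i m_i(K_X+A+B_i)\Bigr\rfloor\Bigr)$$
is finitely generated.
\end{thm}

Let $U\subset\Pic(X)\otimes\RR$ be the set of classes $D$ such that $D-tK_X$ is big for
some $t\in\RR$. It is an open convex cone, and it contains $\Mov(X)\setminus\{0\}$ by assumption.
The intersection of $\Mov(X)$ with a unit sphere is compact. Cover it by the interiors of finitely
many rational simplices contained in $U$. Let $D_1,\ldots,D_s\in U$ be their vertices, and put
$$\cC=\sum_{i=1}^s\RR_{\ge0}D_i,\qquad
R=\bigoplus_{D\in\cC\cap\Pic(X)}H^0(X,D)\subset\Cox(X).$$
By construction, the interior of $\cC$ contains $\Mov(X)\setminus\{0\}$.
The classes $D_i$ need not be effective.

\begin{claim}\label{conering}
$R$ is finitely generated.
\end{claim}

\begin{proof}
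Choose $t_i\in\QQ$ such that $D_i-t_iK_X$ is big. Choose an effective ample $\QQ$-divisor $A$ so small
that all classes $D_i-t_iK_X-A$ are still big. Since $-K_X\sim_\QQ\Delta$, there are effective
$\QQ$-divisors $F_i$ with
$$D_i\sim_\QQ A+F_i-t_i\Delta.$$
For a rational number $\epsilon>0$ let
$$B_i=(1-\epsilon t_i)\Delta+\epsilon F_i.$$
If $\epsilon$ is small, then $B_i$ is effective. Also $(X,\epsilon A+B_i)$ is klt, because it is a small
perturbation of the klt pair $(X,\Delta)$. Moreover,
$$K_X+\epsilon A+B_i\sim_\QQ\epsilon D_i.$$

Choose an integer $q>0$ such that all divisors $L_i=q(K_X+\epsilon A+B_i)$ are integral.
By Theorem~\ref{adjoint}, and by passing to a Veronese subalgebra, the algebra
$\bigoplus_{m\in\ZZ^s_{\ge0}}H^0(X,\sum m_iL_i)$ is finitely generated. It maps onto the subalgebra
$R'\subset R$ formed by the graded pieces whose degrees lie in the semigroup generated by the classes of the $L_i$.
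So $R'$ is finitely generated.

Every element of $\cC\cap\Pic(X)$ has a positive multiple in this semigroup. Hence every homogeneous
element of $R$ has a power in $R'$, and $R$ is integral over $R'$. The field of fractions of $R$ is
contained in a purely transcendental extension of $\CC(X)$ in finitely many variables.
It is therefore finitely generated over $\CC$, and so it is finite over the field of fractions of $R'$.
By finiteness of integral closure, $R$ is a finite $R'$-module.
\end{proof}

Let $f_1,\ldots,f_p$ be non-zero homogeneous generators of $R$.

\begin{claim}\label{rigid}
Let $E\subset X$ be a prime divisor whose class is not in $\Mov(X)$. Then some $f_j$ vanishes on $E$.
In particular, there are only finitely many such $E$.
\end{claim}

\begin{proof}
Let $A$ be a very ample divisor. The cone $\Mov(X)$ is closed and convex, contains $A$, and does not contain $E$.
So the set of $t\ge0$ with $A+tE\in\Mov(X)$ is a bounded interval $[0,t_0]$.
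The class $A+t_0E$ is non-zero, hence it lies in the interior of $\cC$.
Take a rational number $t=b/a$ slightly larger than $t_0$, with $a,b$ positive integers. Then
$$L=aA+bE\in\cC\setminus\Mov(X).$$
The linear system $|L|$ is non-empty and its base locus is contained in $E$. Since $L\notin\Mov(X)$,
it has a fixed component, which must be $E$.

As $L\in\cC$, the non-zero space $H^0(X,L)$ is spanned by monomials in $f_1,\ldots,f_p$.
Such a monomial vanishes on $E$, and therefore so does one of its factors.
\end{proof}

For a prime divisor $E$, let $x_E\in H^0(X,E)$ be a section with divisor $E$.
Every non-zero homogeneous element of $\Cox(X)$ is a scalar times a product of such sections.
If the class of $E$ lies in $\Mov(X)$, then $x_E\in R$. Hence $\Cox(X)$ is generated by $f_1,\ldots,f_p$
and the sections $x_E$ of the finitely many divisors in Claim~\ref{rigid}.
\qed

\begin{remark}
The second condition of Theorem~\ref{ThmCrit} cannot be dropped. The blow-up of $\PP^2$ in the base points
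of a general pencil of cubics satisfies the first condition, with $\Delta$ equal to half the sum of two
smooth fibers, but it has infinitely many $(-1)$-curves. There the second condition fails for $D=-K_X$.
\end{remark}

\section{Proof of Theorem \ref{ThmLines}}\label{lines}

\begin{notn}
Let $X=X_{4,1}$ and let $\pi:Y\to X$ be the blow-up of the twenty planes. Its exceptional divisors are
$\de_I$, $I\in\mathcal T$. Let $B_X=\pi_*B$ and
$$\Delta=\tfrac13B_X.$$
The components of $B_X$ are the six divisors $E_i$ and the proper transforms of the fifteen
hyperplanes through four of the points.
\end{notn}

\begin{lemma}\label{pair}
$B_X\sim-3K_X$, and the pair $(X,\Delta)$ is klt.
\end{lemma}

\begin{proof}
The first assertion is the push-forward of Lemma~\ref{canonical}. Choose canonical divisors with
$\pi_*K_Y=K_X$. The divisor
$$K_Y+\tfrac13B-\pi^*(K_X+\Delta)$$
is $\pi$-exceptional and $\QQ$-linearly trivial. It is therefore zero, because the exceptional divisors
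are linearly independent in $\Pic(Y)$. So $(X,\Delta)$ and $(Y,\frac13B)$ have the same discrepancies.
The latter pair is klt, since $B$ is reduced with simple normal crossings.
\end{proof}

The kernel of $\pi_*:\Pic(Y)\otimes\RR\to\Pic(X)\otimes\RR$ is spanned by the divisors $\de_I$,
$I\in\mathcal T$, so it lies in $W$. Thus the function $\la$ of Proposition~\ref{functional} descends
to $\Pic(X)\otimes\RR$. We keep the same name for it. Its kernel is the hyperplane $\pi_*W$,
which is spanned by the components of $B_X$.

\begin{lemma}\label{positive}
$\la$ is strictly positive on $\Mov(X)\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{functional}, the set $M=\{D\in\Mov(Y):\la(D)=1\}$ is compact and convex, and
$\Mov(Y)=\RR_{\ge0}M$. Its image $\pi_*M$ is a compact convex subset of the affine hyperplane $\la=1$.
Hence $\RR_{\ge0}\,\pi_*M$ is a closed convex cone, on which $\la$ is positive away from the origin.

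A linear system on $X$ without fixed components is the push-forward of its proper transform on $Y$,
which has no fixed components either. Therefore $\Mov(X)\subset\RR_{\ge0}\,\pi_*M$.
\end{proof}

We can now verify the second condition of Theorem~\ref{ThmCrit}. Let $A$ be an ample class on $X$ and
let $D\in\Mov(X)$ be non-zero. By Lemma~\ref{positive}, the number $c=\la(D)/\la(A)$ is defined and positive.
The class $D-cA$ lies in the kernel of $\la$, so it is represented by an $\RR$-divisor $V$ supported on $B_X$.
For $t\gg0$ the divisor $V+t\Delta$ is effective. Then
$$D-tK_X\equiv cA+(V+t\Delta)$$
is big. The first condition is Lemma~\ref{pair}. By Theorem~\ref{ThmCrit}, $\Cox(X)$ is finitely generated.

It remains to compute $h^0(X,-3mK_X)=h^0(X,mB_X)$. Let $F$ be the fixed part of $|mB_X|$. Then
$F\le mB_X$, so the moving part $mB_X-F$ is an effective divisor supported on $B_X$.
Its class lies in $\Mov(X)$ and in the kernel of $\la$, so it is zero by Lemma~\ref{positive}.
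Hence $F=mB_X$ and $h^0(X,mB_X)=1$. In particular, $-K_X$ is not big, and $X$ is not of Fano type.
\qed

\section{Proof of Theorem \ref{ThmInv}}\label{invariants}

The following identification goes back to Nagata and Mukai \cite{Mu1} for $k=0$, and to
\cite{DG} in general. Put $N=n+2$.

\begin{prop}\label{identification}
$S_{n,k}^G\cong\Cox(X_{n,k})$.
\end{prop}

\begin{proof}
Invert the variables $x_I$ and put $z_i=y_i/\prod_{I\ni i}x_I$. Then $G$ fixes the $x_I$ and
acts by $z_i\mapsto z_i+t$. The invariants of $G$ in $\CC[z_1,\ldots,z_N]$ form the polynomial algebra
$P=\bigoplus_d P_d$ generated by the differences $z_i-z_j$.

The algebra $S_{n,k}$ is spanned by the monomials $z^\alpha\prod_Ix_I^{a_I}$ with
$\alpha\in\ZZ_{\ge0}^N$ and $a_I\ge\sum_{i\in I}\alpha_i$ for all $I$.
Write $\deg_If$ for the total degree of $f$ in the variables $z_i$, $i\in I$. It follows that
\begin{equation}\label{pieces}
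S_{n,k}^G=\bigoplus_{d,\,(a_I)}\bigl\{f\in P_d\ :\ \deg_If\le a_I\ \text{for all}\ I\bigr\}\cdot\prod_Ix_I^{a_I}.
\end{equation}

Now $P$ is the homogeneous coordinate ring of the space $\PP^n$ of lines in $\CC^N/\CC(1,\ldots,1)$.
The basis vectors of $\CC^N$ give $n+2$ points $p_i\in\PP^n$ in linearly general position.
Let $\Lambda_I$ be the span of the points $p_i$, $i\in I$.
At a general point of the coordinate subspace $\CC^I\subset\CC^N$, a non-zero $f\in P_d$ has
multiplicity $d-\deg_If$. Multiplicities are preserved by smooth pull-back, so
$$\mult_{\Lambda_I}f=d-\deg_If.$$
This number is the order of $f$ along the exceptional divisor $E_I$ over $\Lambda_I$.
Hence the summand of \eqref{pieces} of degree $(d,(a_I))$ is
$$H^0\Bigl(X_{n,k},\ dH-\sum_I(d-a_I)E_I\Bigr).$$
The change of degrees is an isomorphism onto $\Pic(X_{n,k})$, and the identification respects products.
\end{proof}

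By Proposition~\ref{identification} and Theorem~\ref{ThmLines}, the algebra $S_{4,1}^G$ is finitely generated.
It is a unique factorization domain, since every factor of a non-zero $\GG_a$-invariant polynomial is invariant.
Suppose that $\Spec S_{4,1}^G$ has rational singularities. Its canonical divisor is Cartier,
so the singularities are canonical \cite[Cor.~5.24]{KoMo}, and in particular log terminal.
By \cite[Thm.~1.1]{GOST}, a normal $\QQ$-factorial complex projective variety whose Cox ring is
finitely generated and log terminal is of Fano type. This contradicts Theorem~\ref{ThmLines}.
\qed

\

Finally, we justify the negative statement in the Introduction. It is the only place where
\cite{Br} is used.

\begin{cor}\label{negative}
If $2\le k\le n-2$, then $\Cox(X_{n,k})$ is not finitely generated.
\end{cor}

\begin{proof}
Setting $x_I=1$ for all $I$ with $|I|>3$ gives a homomorphism $S_{n,k}^G\to S_{n,2}^G$.
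It is surjective by \eqref{pieces}, since we may take $a_I=d$ for these $I$.

Next, let $n\ge5$. Consider the subgroup of degrees of $S_{n,2}^G$ defined by
$$a_{\{N\}}=0,\qquad a_{I\cup\{N\}}=a_I\quad(N\notin I,\ 1\le|I|\le2).$$
In these degrees the polynomials $f$ in \eqref{pieces} do not involve $z_N$, and the corresponding
subalgebra is isomorphic to $S_{n-1,2}^G$. It is the algebra of invariants of a diagonalizable group
acting on $S_{n,2}^G$, so it is finitely generated if $S_{n,2}^G$ is.

Thus finite generation of $\Cox(X_{n,k})$ would imply that of $S_{4,2}^G\cong\Cox(\MM_{0,7})$,
contrary to \cite{Br}.
\end{proof}

\end{document}
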